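\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\B}{\mathcal B}
\newcommand{\ZZ}{\mathbb Z}

\begin{document}
\title[Indecomposable length characters of $S_n$]{Indecomposable length characters of symmetric groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
The semigroup of characters of $S_n$ whose values are determined by the number of cycles is shown to need $n^{n-o(n)}$ generators. The second-order term in this count oscillates with the prime factors of the integers near $n$.
\end{abstract}
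\maketitle
\thispagestyle{empty}

\section{Introduction}
Call a character of $S_n$, possibly zero, a \emph{length character} if its value at $\pi$ is determined by the number $\ell(\pi)$ of cycles of $\pi$. The basic examples are those of Foulkes \cite{F},
\[
\phi_i(\pi)=\sum_{j=0}^{i}(-1)^{i-j}\binom{n+1}{i-j}(j+1)^{\ell(\pi)},\qquad 0\leq i\leq n-1.
\]
In several respects they behave like irreducible characters \cite{DF,GGK,KT}:
\begin{enumerate}[\it a)\ ]
\item Every function $\theta$ of $\ell$ has a unique expansion
\[
\theta=\sum_{j=0}^{n-1} r_j\phi_j,\qquad r_j=r_j(\theta)=\frac{\langle\theta,\chi_{(n-j,1^j)}\rangle}{\binom{n-1}{j}}.
\]
\item Such a function is positive definite exactly when all $r_j\geq 0$.
\item In terms of the Foulkes characters of $S_{n-1}$, its restriction is
\[
\theta|_{S_{n-1}}=\sum_{j=1}^{n-1}\bigl(jr_{j-1}+(n-j)r_j\bigr)\phi_{j-1}.
\]
\end{enumerate}

The analogy ends when one asks for integer coefficients. Call a non-zero length character \emph{indecomposable} if it is not a sum of two non-zero length characters. The indecomposables form the unique minimal generating set of the semigroup of length characters, so they are the true counterparts of the irreducible characters. Let $I(n)$ be their number.

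For the monomial groups $G(r,1,n)$ with $r\geq 2$, Miller \cite{M1} showed that the corresponding indecomposables are just the Foulkes characters. For $S_n$ he later parametrized all length characters \cite{M2}, and his Theorems 1.1 and 1.3 give
\[
n<I(n)\leq n+\frac{n!}{\gcd(1,n)\gcd(2,n)\cdots\gcd(n,n)},\qquad n>3.
\]
We know of no better bounds in the literature. Small cases give little hint of the truth, the values for $n=3,4,5,6$ being $3,6,6,15$.

We begin by recasting Miller's parametrization as a chain of conditions on neighboring coefficients.

\begin{theorem}\label{local}
The function $r_0\phi_0+\ldots+r_{n-1}\phi_{n-1}$ is a character of $S_n$ if and only if all $r_j\geq 0$, the coefficient $r_0$ is an integer, and
\[
jr_{j-1}+(n-j)r_j\in\gcd(j,n)\ZZ\qquad\text{for } 1\leq j\leq n-1.
\]
\end{theorem}

We deduce this in a few lines from \cite{M2}. The linear forms are those of the branching rule \textit{c)}. They also appear in the work of Adin, Reiner, and Roichman on cyclic descents \cite[\S2.4]{ARR}.

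Our main theorem determines the growth of $I(n)$. Although $S_n$ has only $e^{O(\sqrt n)}$ irreducible characters, it has almost $n!$ indecomposable length characters on a logarithmic scale. With $p$ always denoting a prime, put
\[
\sigma(m)=\sum_{p\mid m}\frac{\log p}{p},\qquad N_n=n(n+1)\cdots(n+\lfloor\log n\rfloor).
\]

\begin{theorem}\label{main}
For $n\geq 3$,
\[
\log I(n)=n\log n+O(n\log\log n).
\]
More precisely,
\[
\sigma\bigl(n(n+1)\bigr)-O(1)\ \leq\ \log n-\frac{\log I(n)}{n}\ \leq\ \sigma(N_n)+O(1).
\]
\end{theorem}

The error term $O(n\log\log n)$ cannot be improved, and its coefficient does not converge. Define $\delta_n$ for $n\geq 3$ by
\[
I(n)=\left(\frac{n}{(\log n)^{\delta_n}}\right)^{n}.
\]

\begin{theorem}\label{limit}
Every number in $[0,1]$ is a limit point of the sequence $\delta_n$, and every limit point lies in $[0,2]$. For each $\epsilon>0$, the integers $n$ with $\delta_n>1+\epsilon$ have density zero.
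\end{theorem}

These fluctuations are large enough to make $I(n)$ very far from monotone.

\begin{theorem}\label{drop}
For each $\epsilon>0$, there are infinitely many $n$ with
\[
I(n+2)<\frac{I(n)}{(\log n)^{(1-\epsilon)n}}.
\]
\end{theorem}

Our results count the indecomposables but do not list them. We also do not know whether $\delta_n$ has a limit point greater than $1$. By Theorem~\ref{main}, it has none if $\sigma(N_n)\leq(1+o(1))\log\log n$, a bound that we can prove only for almost all $n$.

\section{Number theoretic preliminaries}
We use the estimates of Chebyshev and Mertens, the divisor bound, and the prime number theorem with its classical error term, all of which can be found in \cite{MV}. Implied constants are absolute unless a subscript indicates otherwise.

For $m\geq 3$ and $y>0$,
\begin{equation}\label{tail}
\sum_{p\mid m,\ p>y}\frac{\log p}{p}\leq\frac{\log m}{y}.
\end{equation}
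Taking $y=\log m$ and applying Mertens' estimate to the smaller primes gives
\begin{equation}\label{sigma}
\sigma(m)\leq\log\log m+O(1).
\end{equation}
Let $v_p$ denote the $p$-adic valuation. Since $v_p(n!)\leq n/(p-1)$,
\begin{equation}\label{legendre}
\log d\leq n\sigma(d)+O(n)\qquad\text{for every divisor $d$ of $n!$}.
\end{equation}

\begin{lemma}\label{average}
Let $x$ be large, let $z=\frac15\log x$, and let $Q$ be the product of the primes $p\leq z$. As $n$ runs over the integers in $(x,2x]$ that lie in any one residue class modulo $Q$, the average of
\[
\sum_{p\mid N_n,\ p>z}\frac{\log p}{p}
\]
is $O(1)$.
\end{lemma}

\begin{proof}
Since $\log N_n=O(\log^2x)$, the primes $p>\log^2x$ contribute $O(1)$ by \eqref{tail}. Let $z<p\leq\log^2x$. We have $Q\leq 4^z\leq x^{1/3}$, so our integers form an arithmetic progression with more than $p$ terms and with difference prime to $p$. If $p\mid N_n$, then $n$ lies in one of $O(\log x)$ classes modulo $p$, so this happens for a proportion $O((\log x)/p)$ of the terms. Finally,
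\[
\log x\sum_{p>z}\frac{\log p}{p^2}=O\Bigl(\frac{\log x}{z}\Bigr)=O(1).\qedhere
\]
\end{proof}

\begin{lemma}\label{sieve}
Fix $0<\delta<1$ and a positive integer $h$. Let $R$ be the product of the primes in $(z^\delta,z]$, and let $f(m)=\log\gcd(m,R)$. If $z$ is sufficiently large and $a$ is chosen uniformly modulo $R$, then
\[
\mathbf E\min_{1\leq i\leq h}f(a+i)=O\Bigl(\frac{\log z}{\sqrt{\delta h}}\Bigr).
\]
\end{lemma}

\begin{proof}
Take $z$ so large that $z^\delta>h$ and $\rho=\prod_{p\mid R}(1-1/p)\geq\delta/2$, which is possible by Mertens' theorem. Let $X$ be the number of $i\in\{1,\ldots,h\}$ with $f(a+i)=0$. Each of these events has probability $\rho$, and any two occur together with probability $\prod_{p\mid R}(1-2/p)\leq\rho^2$. So $X$ has mean $h\rho$ and variance at most $h\rho$, whence $\mathbf P(X=0)\leq 1/(h\rho)$. Also
\[
\mathbf E f(a+1)^2\leq\Bigl(\sum_{p\leq z}\frac{\log p}{p}\Bigr)^2+\sum_{p\leq z}\frac{\log^2p}{p}=O(\log^2z).
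\]
The minimum is at most $f(a+1)$ and vanishes unless $X=0$, so the Cauchy--Schwarz inequality finishes the proof.
\end{proof}

\section{Proof of Theorem \ref{local}}
Let $\Y$ be the lattice of virtual characters of $S_n$ that are functions of $\ell$, and let $\X$ be the integer span of the $\phi_j$'s. By \textit{a)} and \textit{b)}, the elements of $\Y$ have rational coefficients $r_j$, and the length characters are the elements of $\Y$ with all $r_j\geq 0$.

Write $g_j=\gcd(j,n)$, and for $1\leq j\leq n-1$ put
\[
a_j=\frac{j}{g_j},\qquad b_j=\frac{n-j}{g_j},\qquad s_j(\theta)=a_jr_{j-1}(\theta)+b_jr_j(\theta).
\]
We need two results of Miller \cite[\S4]{M2}. The lattice $\Y$ is spanned by
\begin{equation}\label{basis}
\frac{g_m}{m}\sum_{j=0}^{m-1}\binom{n-j-1}{m-j-1}\phi_j,\qquad 1\leq m\leq n,
\end{equation}
and
\begin{equation}\label{index}
[\Y:\X]=\frac{n!}{g_1g_2\cdots g_n}=b_1b_2\cdots b_{n-1}.
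\end{equation}

\begin{proof}[\textbf{\textit{Proof of Theorem \ref{local}}}]
Let $\Y'$ be the group of functions of $\ell$ for which $r_0,s_1,\ldots,s_{n-1}$ are all integers. We must show that $\Y=\Y'$.

Given $r_{j-1}$, the condition $s_j\in\ZZ$ says exactly that $r_j$ lies in a certain coset of $b_j^{-1}\ZZ$. Hence $[\Y':\X]=b_1\cdots b_{n-1}$, and by \eqref{index} it is enough to show that each element \eqref{basis} lies in $\Y'$.

Its coefficient $r_0$ is an integer, being the multiplicity of the trivial character. For $j>m$ we have $s_j=0$. For $1\leq j\leq\min(m,n-1)$, put $C=\binom{n-j}{m-j}$. Then
\[
j\binom{n-j}{m-j}+(n-j)\binom{n-j-1}{m-j-1}=mC,
\]
where the second term is zero if $j=m$. So $g_js_j=g_mC$. The same identity shows that $g_j$ divides $mC$. As $g_j$ also divides $nC$, it divides $g_mC$, and $s_j$ is an integer.
\end{proof}

The first part of the next corollary is attributed to Kerov, as a conjecture, in a comment in the arXiv source file of \cite{GGK}.

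\begin{corollary}\label{upper}
Let $e_j=\gcd(j+1,n+1)$. Then $r\phi_j\in\Y$ if and only if $re_j\in\ZZ$. Consequently,
\[
I(n)\leq n+(n+1)!\,e^{-n\sigma(n(n+1))}.
\]
\end{corollary}

\begin{proof}
For $j=0$ and $j=n-1$, the condition on $r$ is $r\in\ZZ$, and $e_j=1$. For other $j$, the condition is that $rb_j$ and $ra_{j+1}$ be integers. Now $e_j=\gcd(n-j,j+1)$ is prime to $n$, hence to $g_j$ and $g_{j+1}$. So $\gcd(b_j,a_{j+1})=e_j$, which proves the first claim.

If $\theta$ is indecomposable and $r_j(\theta)\geq 1/e_j$, then $\theta-\phi_j/e_j$ is a length character, so $\theta=\phi_j/e_j$. All other indecomposables lie in the box defined by $0\leq r_j<1/e_j$, which contains $[\Y:\X]/(e_0\cdots e_{n-1})$ points of $\Y$. Now use \eqref{index} and the inequality $\sum_{j=1}^m\log\gcd(j,m)\geq m\sigma(m)$ for $m=n$ and $m=n+1$.
\end{proof}

\section{Proofs of Theorems \ref{main}--\ref{drop}}
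Throughout this section $n$ is large and $w=\lfloor\log n\rfloor$.

The lower bound rests on the following observation. Each $s_t$ takes non-negative integer values on length characters. So if $s_t(\theta)=1$, then in any decomposition of $\theta$ a single summand carries all of $r_{t-1}(\theta)$ and $r_t(\theta)$. We impose $s_t=1$ at intervals of length about $w$, and we place one large prime in the denominators to force the same summand to be selected every time. The other summands are then confined to short intervals, where their denominators are severely restricted.

\subsection{}
We first describe these denominators.

\begin{lemma}\label{denominators}
Let $\beta\in\Y$.
\begin{enumerate}[\rm(i)]
\item If $r_u(\beta)=0$ and $j>u$, then $b_{u+1}\cdots b_j\,r_j(\beta)\in\ZZ$.
\item If $r_t(\beta)=0$ and $j<t$, then $a_{j+1}\cdots a_t\,r_j(\beta)\in\ZZ$.
\end{enumerate}
\end{lemma}

\begin{proof}
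Both follow by induction from $a_ir_{i-1}(\beta)+b_ir_i(\beta)\in\ZZ$.
\end{proof}

\begin{definition}
For an interval $B=\{u+1,\ldots,v\}\subset\{1,\ldots,n-1\}$, let $D(B)$ be the least common denominator of the sums
\[
\sum_{j\in B}r_j(\beta),
\]
where $\beta$ runs over the elements of $\Y$ such that $r_u(\beta)=0$ and $r_t(\beta)=0$ for some $t$ with $v<t\leq\min(u+w,n-1)$. If this range of $t$ is empty, let $D(B)=1$.
\end{definition}

\begin{lemma}\label{D}
The number $D(B)$ divides $\prod_{j\in B}b_j$, and each of its prime factors divides $N_n$.
\end{lemma}

\begin{proof}
The first claim follows from Lemma~\ref{denominators}(i). If $p\mid D(B)$, then $p$ divides the denominator of some $r_j(\beta)$ with $j\in B$ and with $\beta,t$ as in the definition. By Lemma~\ref{denominators}, there are indices $u<i\leq j<i'\leq t$ with $p\mid n-i$ and $p\mid i'$. So $p$ divides $n+(i'-i)$, where $0<i'-i<w$.
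\end{proof}

For primes dividing $n+2$ there is cancellation in the sum. This is the source of the oscillation in Theorem~\ref{limit}.

\begin{lemma}\label{cancel}
Let $B=\{u+1,\ldots,v\}$, and let $p>|B|$ be a prime factor of $n+2$. If $v_p(n-j)=1$ for some $j\in B$ with $j<v$, then $p\nmid D(B)$.
\end{lemma}

\begin{proof}
Let $\beta\in\Y$ have coefficients $r_i$ with $r_u=0$, and let $\ZZ_{(p)}$ be the ring of rational numbers with denominator prime to $p$. We use the relations
\[
ir_{i-1}+(n-i)r_i\in\ZZ,\qquad i\in B,
\]
in which $n-i$ is prime to $p$ for $i\neq j$. They show in turn that $r_i\in\ZZ_{(p)}$ for $u\leq i<j$, that $pr_j\in\ZZ_{(p)}$, and that $pr_{j+1}\in\ZZ_{(p)}$.

Modulo $p$ we have $j\equiv n\equiv-2$, so $j+1\equiv n-j-1\equiv-1$. The relation with $i=j+1$ therefore gives $r_j+r_{j+1}\in\ZZ_{(p)}$. Since $p\mid j+2$, the remaining relations give $r_i\in\ZZ_{(p)}$ for $j+2\leq i\leq v$. Hence $\sum_{i\in B}r_i\in\ZZ_{(p)}$.
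\end{proof}

\subsection{}
Next we construct indecomposables.

\begin{definition}
A \emph{gate} is a multiple $t$ of $w$ such that
\[
\frac{2n}{\log n}\leq t\leq n-\frac{n}{\log n}
\]
and such that $g_{t-2}$, $g_{t-1}$, and $\gcd(t-1,n+1)$ are all at most $n^{1/4}$.
\end{definition}

By the divisor bound, for $m=n$ and $m=n+1$ we have
\begin{equation}\label{rare}
\#\{1\leq j\leq n\mid\gcd(j,m)>n^{1/4}\}\leq\sum_{d\mid m,\ d>n^{1/4}}\frac nd=O(n^{4/5}).
\end{equation}
So the conditions on the greatest common divisors rarely fail.

\begin{lemma}\label{gate}
Let $t$ be a gate. For any rational number $r_{t-3}$, there are rational numbers $r_{t-2},r_{t-1},r_t\geq 0$ for which $s_{t-2}$ and $s_{t-1}$ are integers and $s_t=1$.
\end{lemma}

\begin{proof}
Solving for $r_{t-1}$ gives
\[
r_{t-1}=\frac{b_{t-2}s_{t-1}-a_{t-1}s_{t-2}+a_{t-1}a_{t-2}r_{t-3}}{b_{t-2}b_{t-1}}.
\]
As $s_{t-2}$ and $s_{t-1}$ run over $\ZZ$, this runs over a coset of $\eta\ZZ$, where
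\[
\eta=\frac{\gcd(a_{t-1},b_{t-2})}{b_{t-2}b_{t-1}}
\leq\frac{\gcd(t-1,n+1)\,g_{t-2}\,g_{t-1}}{(n/\log n)^2}
\leq\frac1n\leq\frac1{a_t}.
\]
So we can arrange that $0\leq r_{t-1}\leq 1/a_t$. Adding an integer to $r_{t-2}$ keeps $s_{t-2}$ and $s_{t-1}$ integral, so we can also arrange that $r_{t-2}\geq 0$. Now take $r_t=(1-a_tr_{t-1})/b_t$.
\end{proof}

\begin{proposition}\label{lower}
Fix a positive integer $k$. If $n$ is sufficiently large and $\B$ is a partition of $\{1,\ldots,n-1\}$ into intervals with at most $k$ elements each, then
\[
\log I(n)\geq\sum_{j=1}^{n-1}\log b_j-(2k-1)\sum_{B\in\B}\log D(B)-O_k(n).
\]
\end{proposition}

\begin{proof}
Call $B=\{u+1,\ldots,v\}\in\B$ \emph{active} if $b_j\geq\sqrt n$ for all $j\in B$ and there are gates $t-w$ and $t$ with
\[
t-w\leq u<v\leq t-3.
\]
Call an active interval \emph{free} if moreover $b_j\geq kD(B)$ for all $j\in B$.

An index in an inactive interval must lie within $O_k(n/\log n)$ of $0$ or $n$, or within $k+3$ of a multiple of $w$, or within $w+k+2$ of an integer counted in \eqref{rare}. There are $O_k(n/\log n)$ such indices, so
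\begin{equation}\label{inactive}
\sum_{B\text{ inactive}}\ \sum_{j\in B}\log b_j=O_k(n).
\end{equation}

\emph{The construction.}
By the prime number theorem, there is a prime $P$ with $n-n/\log n<P<n$. Let $c=n-P$. Then $b_c=P$, and every gate $t$ satisfies $c\leq t-3$ and $t<P$. Set
\[
r_0=\ldots=r_{c-1}=0,\qquad r_c=1/P,
\]
so that $s_c=1$. Choose $r_{c+1},\ldots,r_{n-1}$ from left to right as follows.
\begin{enumerate}[(1)]
\item If $t$ is a gate, take $r_{t-2},r_{t-1},r_t$ from Lemma~\ref{gate}, using one fixed solution for each $t$ and $r_{t-3}$.
\item If $j$ lies in a free interval $B$, take any $r_j$ with $0\leq r_j<1/(kD(B))$ and $s_j\in\ZZ$.
\item At every other index $j$, take the unique $r_j$ with $0\leq r_j<1/b_j$ and $s_j\in\ZZ$.
\end{enumerate}
By Theorem~\ref{local}, each outcome $\theta=\sum r_j\phi_j$ is a length character. Choices are made only in (2), so $\theta$ is determined by its coefficients on the free intervals.

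\emph{The number of outcomes.}
Whatever the earlier choices, step (2) offers at least $\lfloor b_j/(kD(B))\rfloor\geq b_j/(2kD(B))$ values of $r_j$. So a free interval $B$ can be filled in at least
\begin{equation}\label{choices}
\bigl(2kD(B)\bigr)^{-(2k-1)}\prod_{j\in B}b_j
\end{equation}
ways. If $B$ is active but not free, then $\sqrt n\leq b_j<kD(B)$ for some $j\in B$. Thus
\[
\prod_{j\in B}b_j\leq kD(B)\,n^{k-1}\leq\bigl(kD(B)\bigr)^{2k-1},
\]
and \eqref{choices} is at most $1$. The number of outcomes is therefore at least the product of \eqref{choices} over all active $B$. By \eqref{inactive}, it remains only to show that $I(n)$ is at least the number of outcomes.

\emph{Passing to an indecomposable.}
Write an outcome $\theta$ as a sum of indecomposables. Exactly one summand $\alpha$ has $s_c(\alpha)=1$. Let $\beta=\theta-\alpha$, which is a length character. We claim that the coefficients of $\beta$ vanish on all free intervals. Then $\alpha$ determines $\theta$, and the proposition follows.

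Since $r_{c-1}(\alpha)=0$, we have $r_c(\alpha)=1/P$. Let $t$ be a gate. As $t<P$, the product $a_{c+1}\cdots a_t$ is prime to $P$, so $r_t(\alpha)\neq 0$ by Lemma~\ref{denominators}(ii). Thus $s_t(\alpha)$ is a positive integer. But $s_t(\theta)=1$, so $s_t(\beta)=0$, and hence
\[
r_t(\beta)=0\qquad\text{for every gate }t.
\]

Now let $t-w$ and $t$ be gates. Starting from $r_{t-w}(\beta)=0$, we move to the right as far as $t-3$. At an index $j$ of type (3), if $r_{j-1}(\beta)=0$, then $b_jr_j(\beta)$ is an integer in $[0,1)$, so $r_j(\beta)=0$. At a free interval $B=\{u+1,\ldots,v\}$, if $r_u(\beta)=0$, then
\[
D(B)\sum_{j\in B}r_j(\beta)
\]
is an integer, because $r_t(\beta)=0$ and $v<t\leq u+w$. By (2) it lies in $[0,1)$. So it is zero, and $r_j(\beta)=0$ for all $j\in B$. Every free interval lies between two such gates, which proves the claim.
\end{proof}

\subsection{Proofs of Theorems \ref{main}--\ref{drop}}

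\begin{proof}[Proof of Theorem \ref{main}]
The left inequality follows from Corollary~\ref{upper} and \eqref{sigma}. For the right inequality, apply Proposition~\ref{lower} with $k=1$ to get
\[
\log I(n)\geq\log(n-1)!-\log d-O(n),\qquad d=\prod_{j=1}^{n-1}g_jD(\{j\}).
\]
By Lemma~\ref{D}, the number $g_jD(\{j\})$ divides $n-j$, and its prime factors divide $N_n$. So \eqref{legendre} gives $\log d\leq n\sigma(N_n)+O(n)$, as required.

Since $\log N_n=O(\log^2n)$, \eqref{sigma} gives
\begin{equation}\label{two}
\sigma(N_n)\leq 2\log\log n+O(1),
\end{equation}
and the first assertion of the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{limit}]
The middle expression in Theorem~\ref{main} equals $\delta_n\log\log n$. So by \eqref{two}, all limit points lie in $[0,2]$.

Let $x$ be large and $z=\frac15\log x$. For $x<n\leq 2x$, the primes $p\leq z$ contribute at most $\log\log n+O(1)$ to $\sigma(N_n)$. By Lemma~\ref{average} and Markov's inequality, the other primes contribute more than $\frac\epsilon2\log\log n$ for only $o(x)$ of these $n$. This proves the assertion about density.

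The limit points form a closed set, so it remains to obtain each fixed $\delta\in(0,1)$. Let $y=z^\delta$. By the Chinese remainder theorem and Lemma~\ref{average}, there is an $n\in(x,2x]$ with
\begin{equation}\label{choice}
p\mid n\ \text{ for }p\leq y,\qquad p\mid n+2\ \text{ for }y<p\leq z,\qquad \sum_{p\mid N_n,\ p>z}\frac{\log p}{p}=O(1).
\end{equation}
We show that $\delta_n\to\delta$ for these $n$ as $x\to\infty$. No prime in $(y,z]$ divides $n$, so
\[
\sigma(n)=\delta\log\log n+O(1).
\]
Theorem~\ref{main} now gives $\delta_n\geq\delta-o(1)$. Also, applying \eqref{legendre} to $g_1\cdots g_{n-1}$ gives
\begin{equation}\label{bsum}
\sum_{j=1}^{n-1}\log b_j\geq n\log n-\delta n\log\log n-O(n).
\end{equation}

Fix a positive integer $h$, let $R$ and $f$ be as in Lemma~\ref{sieve}, and assume that $x$ is large in terms of $\delta$ and $h$. In particular, $y>2h$. For $0\leq i<\lfloor(n-1)/h\rfloor$, choose $v\in\{ih+1,\ldots,ih+h\}$ to minimize $f(v+2)$. Cutting $\{1,\ldots,n-1\}$ after each chosen $v$ gives a partition $\B$ into intervals with at most $k=2h$ elements.

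Since $R\leq x^{1/3}$ and $h$ is prime to $R$, the numbers $ih$ meet each class modulo $R$ at most $2n/(hR)$ times. Applying Lemma~\ref{sieve}, and using $f\leq\log R$ for the last interval, we get
\begin{equation}\label{cuts}
\sum_{B\in\B}f(\max B+2)=O\Bigl(\frac nh\cdot\frac{\log\log n}{\sqrt{\delta h}}\Bigr)+O(\log n).
\end{equation}

We bound $\sum_B\log D(B)$ one prime at a time. We use Lemma~\ref{D} and the estimate
\begin{equation}\label{squares}
\sum_p\log p\sum_{j=1}^{n-1}\max\bigl(v_p(n-j)-1,0\bigr)\leq\sum_p\frac{n\log p}{p(p-1)}=O(n).
\end{equation}
\begin{itemize}
\item If $p\leq y$, then $p\mid n$, so $v_p(b_j)\leq\max(v_p(n-j)-1,0)$. These primes contribute $O(n)$ by \eqref{squares}.
\item A prime $p>z$ contributes only if $p\mid N_n$, and then it contributes at most $n\log p/(p-1)$. The total is $O(n)$ by \eqref{choice}.
\item If $y<p\leq z$, then each $B$ contains at most one $j$ with $p\mid n-j$, and $p\nmid D(B)$ if there is none. The cases with $v_p(n-j)\geq 2$ contribute at most twice \eqref{squares}. If $v_p(n-j)=1$, then by Lemma~\ref{cancel} the contribution is zero unless $j=\max B$. In that case it is at most $\log p$, and $p$ divides $\max B+2$. So these cases contribute at most \eqref{cuts}.
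\end{itemize}
Altogether,
\[
(2k-1)\sum_{B\in\B}\log D(B)=O\Bigl(\frac{n\log\log n}{\sqrt{\delta h}}\Bigr)+O_h(n).
\]
Proposition~\ref{lower} and \eqref{bsum} now give
\[
\limsup_{x\to\infty}\delta_n\leq\delta+O\bigl((\delta h)^{-1/2}\bigr).
\]
The integers $n$ were chosen independently of $h$, so letting $h\to\infty$ shows that $\delta_n\to\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{drop}]
We may assume that $\epsilon<1$. Take $\delta=\epsilon/3$ and choose $n$ as in \eqref{choice}. Then $\delta_n\to\delta$, while
\[
\sigma(n+2)\geq\sum_{y<p\leq z}\frac{\log p}{p}=(1-\delta)\log\log n+O(1).
\]
Applying Theorem~\ref{main} to $n+2$ gives
\[
\log I(n+2)-\log I(n)\leq-\bigl(1-2\delta-o(1)\bigr)n\log\log n,
\]
which is less than $-(1-\epsilon)n\log\log n$ for large $x$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{ARR}
R. M. Adin, V. Reiner, and Y. Roichman,
\emph{On cyclic descents for tableaux},
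Int. Math. Res. Not. IMRN (2020); arXiv:1710.06664.

\bibitem{DF}
P. Diaconis and J. Fulman,
\emph{Foulkes characters, Eulerian idempotents, and an amazing matrix},
J. Algebraic Combin. \textbf{36} (2012), 425--440.

\bibitem{F}
H. O. Foulkes,
\emph{Eulerian numbers, Newcomb's problem and representations of symmetric groups},
Discrete Math. \textbf{30} (1980), 3--49.

\bibitem{GGK}
A. Gnedin, V. Gorin, and S. Kerov,
\emph{Block characters of the symmetric groups},
J. Algebraic Combin. \textbf{38} (2013), 79--101; arXiv:1108.5044.

\bibitem{KT}
A. Kerber and K.-J. Th\"urlings,
\emph{Eulerian numbers, Foulkes characters and Lefschetz characters of $S_n$},
S\'em. Lothar. Combin. \textbf{8} (1984), 31--36.

\bibitem{M1}
A. R. Miller,
\emph{Some characters that depend only on length},
Math. Res. Lett. \textbf{24} (2017), 879--891.

\bibitem{M2}
A. R. Miller,
\emph{The characters of symmetric groups that depend only on length},
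arXiv:2110.03852.

\bibitem{MV}
H. L. Montgomery and R. C. Vaughan,
\emph{Multiplicative Number Theory I. Classical Theory},
Cambridge University Press, 2007.

\end{thebibliography}
\end{document}
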